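\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smin}{\smallsetminus}

\begin{document}

\title[Pontryagin classes]{On a short construction of the rational Pontryagin classes of euclidean bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
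We give a short construction of rational Pontryagin classes for bundles with fiber $\RR^n$, and with it a proof of Novikov's topological invariance theorem. As in Gromov's proof, signatures are twisted by a local system on a product of surfaces. Apart from classical theorems of Serre, Thom and Hirzebruch, the argument comes down to one Mayer--Vietoris calculation and a congruence modulo $3$. It uses no index theory, surgery or algebraic $L$-theory.
\end{abstract}

\maketitle

\section{Introduction}

The Pontryagin classes of a smooth manifold are defined through its tangent vector bundle, so there is no evident reason why a homeomorphism should respect them. Novikov \cite{Novikov} proved that with rational coefficients it does. His theorem has a stronger form, which concerns bundles.

\begin{defn}
A \emph{euclidean bundle} is a locally trivial bundle $\xi$ with fiber $\RR^n$ for some $n$. Its structure group is the full homeomorphism group $\TOP(n)$ of $\RR^n$, and its total space is denoted by $|\xi|$. We put $\TOP=\bigcup_n\TOP(n)$.
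\end{defn}

The stronger form says that euclidean bundles have stable rational characteristic classes $\Lambda_i$ which, on vector bundles, are the Hirzebruch classes $L_i(p_1,\dots,p_i)$. In particular
\[ H^*(B\TOP;\QQ)\longrightarrow H^*(B\Or;\QQ) \]
is surjective. Ranicki and Weiss \cite{RW} construct such classes and show that they satisfy the signature formula on closed topological manifolds. We prove the same statements in theorem~\ref{thm-main} and corollary~\ref{cor-main}.

\medskip
The starting point is due to Thom \cite{Thom} and Rokhlin and Schwarz \cite{RS}. The class $L_i$ of a smooth oriented manifold $W$ is determined by the signatures of the $4i$-dimensional regular fibers of maps from $W$ to spheres. The difficulty is to describe these signatures when $W$ is a topological manifold and the map is only continuous. For fibers of codimension one, Novikov \cite{NovikovI} found a description in terms of cup products. He treated higher codimensions by embedding a torus in euclidean space and using surgery. Later proofs use analysis on Lipschitz manifolds \cite{ST}, bounded or controlled $L$-theory \cite{Ranicki,RY}, or the $L$-theory of cosheaves \cite{RW}.

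The simplest earlier proof known to us, and the closest to this one, is Gromov's \cite{Gromov}. He replaces the torus by a product of surfaces carrying a flat bundle with nonzero signature. This reduces the problem to codimension one, at the price of local coefficients. \emph{We take that idea from him.} In his argument the manifolds are smooth and are cut along smooth hypersurfaces. The twisted signatures of the hypersurfaces are handled by bordism invariance and by the signature formula of Lusztig \cite{Lusztig} and Meyer \cite{Meyer}, an application of the Atiyah--Singer index theorem.

\medskip
The following three observations allow us to do without the hypersurfaces, the bordism argument and the twisted signature formula, and to obtain the theorem for bundles directly.
\begin{itemize}
\item The codimension one signature is defined for any continuous function with compact zero set, and it can be computed in any neighborhood of that set (proposition~\ref{prop-local}). Homotopy invariance follows at once. A smooth map can then be deformed to a product projection, for which the K\"unneth theorem is enough.
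\item The required surface can be glued from a pair of pants and three identical caps. Its twisted signature is $\pm2$ modulo $3$, whatever the caps contribute (proposition~\ref{prop-surface}).
\item If each new surface is placed in the suspension coordinates, then invariance under suspension is also an instance of the K\"unneth theorem (lemma~\ref{lem-stable}).
\end{itemize}
The passage from manifolds to bundles follows the pattern of the last section of \cite{RW}. By working with open manifolds we avoid the existence theorem for topological normal bundles used there. Our aim is the rational classes; we do not recover the $L$-homology class from which \cite{RW} derives them.

\bigskip
\emph{Remark.} Manifolds are topological and second countable, and have no boundary unless one is mentioned. They need not be compact or connected. In sections~\ref{sec-one}--\ref{sec-dual} cohomology means sheaf cohomology \cite{Bredon}, which agrees with singular cohomology for local systems on manifolds. Evaluation of a compactly supported class on an oriented manifold $U$ is written $\int_U$, and products are oriented so that $\int x\times y=\int x\int y$. Besides the Mayer--Vietoris and K\"unneth theorems and the smooth Pontryagin--Thom construction, we use the following.
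\begin{itemize}
\item \emph{Poincar\'e duality.} Let $U$ be an oriented $n$-manifold and $V$ a local system of finite dimensional vector spaces over $\RR$ or $\QQ$. The cup product identifies $H^j(U;V^*)$ with the dual space of $H_c^{n-j}(U;V)$.
\item \emph{Serre's theorem} \cite{Serre}. For a finite based complex, the natural map from stable cohomotopy to reduced cohomology is a rational isomorphism.
\item \emph{Hirzebruch's theorem} \cite{Hirz}. A closed oriented smooth $4i$-manifold $F$ has signature $\int_F L_i(TF)$. For $i\ge1$ the coefficient of $p_i$ in $L_i$ is nonzero.
\end{itemize}

\section{Signatures in codimension one}\label{sec-one}

A symmetric bilinear form of finite rank on a real vector space has a signature, namely that of the nondegenerate form obtained by dividing out the radical.

\begin{lem}\label{lem-linear}
Let $\beta$ be a symmetric form of finite rank on $H$, and let $A\subset H$ be a subspace. If $\beta(b,b)=0$ for all $b\in A^\perp$, then $\beta$ and $\beta|A$ have the same signature.
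\end{lem}

\begin{proof}
After dividing by the radical we may assume that $\beta$ is nondegenerate. Then $I=A^\perp$ satisfies $I\subset I^\perp=A$. Write $A=I\oplus C$. The form $\beta|C$ is nondegenerate and has the signature of $\beta|A$. Its orthogonal complement has dimension $2\dim I$ and contains the isotropic subspace $I$, so it has signature zero.
\end{proof}

\begin{defn}\label{defn-cut}
A \emph{cut manifold} $(U,t,V)$ consists of
\begin{itemize}
\item an oriented manifold $U$ of odd dimension $2d+1$;
\item a continuous function $t\colon U\to\RR$ whose zero set $K$ is compact;
\item a local system $V$ of finite dimensional real vector spaces on $U$, with a nondegenerate $(-1)^d$-symmetric pairing $V\otimes V\to\RR$.
\end{itemize}
Let $\theta$ be the image of the indicator function of $\{t>0\}$ under
\[ H^0(U\smin K;\RR)\longrightarrow H^1(U,U\smin K;\RR)\longrightarrow H^1_c(U;\RR), \]
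the sign being chosen so that $\int_\RR\theta=1$ when $U=\RR$ and $t=\id$. We define $\sign(U,t,V)$ to be the signature of the symmetric form
\[ (a,b)\longmapsto\int_U\theta\,a\,b \qquad\text{on } H^d(U;V). \]
Here the product $ab$ is formed using the pairing of $V$.
\end{defn}

This form has finite rank. Indeed the homology class dual to $\theta$ comes from a finite complex $Z\to U$, so the form is pulled back from the finite dimensional space $H^d(Z;V)$. In the definition of $\theta$ we may replace $K$ by any larger compact set. Hence $\theta$ depends only on the sign of $t$ outside a compact set.

\begin{expl}\label{expl-closed}
If $F$ is a closed oriented $4i$-manifold, then $\sign(\RR\times F,\pr_1,\RR)$ is the usual signature of $F$.
\end{expl}

The next statement is a version of Novikov's codimension one lemma \cite{NovikovI}, which Gromov uses with local coefficients. No regularity of $K$ is assumed.

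\begin{prop}\label{prop-local}
If $N\subset U$ is an open neighborhood of $K$, then
\[ \sign(N,t,V)=\sign(U,t,V). \]
\end{prop}

\begin{proof}
Put $U_+=\{t\ge0\}$ and $U_-=\{t\le0\}$. We can pass from $N$ to $U$ through the open set $N\cup U_-$, enlarging one side at a time. It is therefore enough to treat the case where $N$ contains one of $U_-$ and $U_+$. The two cases are symmetric, so assume $N\supset U_-$.

The closed covering $U=U_-\cup U_+$ has a Mayer--Vietoris sequence
\[ H^j_c(U_-;V)\oplus H^j_c(U_+;V)\longrightarrow H^j(K;V)\xrightarrow{\ \delta\ }H^{j+1}_c(U;V), \]
and another with coefficients $\RR$. The map $\delta$ is linear over the cohomology of $U$, and with the appropriate sign $\delta(1)=\theta$. Define a symmetric form on $H^d(K;V)$ by
\[ \beta(a,b)=\int_U\delta(ab). \]
The forms of definition~\ref{defn-cut} for $U$ and for $N$ are both pulled back from $\beta$. (For $N$, use that $\delta$ commutes with extension by zero.) So we have to compare the signatures of $\beta$ on the images
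\[ A\subset H\subset H^d(K;V) \]
of $H^d(U;V)$ and $H^d(N;V)$, respectively. On $H$ the form has finite rank. For $a\in H^d(U;V)$ and $b\in H^d(K;V)$ we have $\beta(b,a|_K)=\int_U\delta(b)\,a$. By Poincar\'e duality, $b$ is therefore orthogonal to $A$ if and only if $\delta b=0$. In view of lemma~\ref{lem-linear} it suffices to show
\[ \beta(b,b)=0\qquad\text{for } b\in H \text{ with } \delta b=0. \]

By exactness $b=b_-+b_+$, where $b_\pm$ comes from $H^d_c(U_\pm;V)$. The square $b_\pm^2$ comes from $H_c^{2d}(U_\pm;\RR)$ and is killed by $\delta$. Hence
\[ \beta(b_-,b_-)=\beta(b_+,b_+)=0. \]
The class $b_+$ extends over $U_+$. It also extends over $U_-$, because $b_+=b-b_-$ and $b$ extends over $N\supset U_-$. By the Mayer--Vietoris sequence without supports, $b_+$ extends over $U$, that is, $b_+\in A$. Since $\delta b_-=0$, this gives $\beta(b_-,b_+)=0$. Thus $\beta(b,b)=0$.
\end{proof}

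\section{A surface with nonzero signature}

A local system $E$ of planes with monodromy in $\SL_2(\RR)$ carries a nondegenerate skew pairing, the determinant. On a compact oriented surface $S$ it gives a symmetric form on $H^1(S,\partial S;E)$. We denote the signature of this form by $\sign(S;E)$.

\begin{prop}\label{prop-surface}
There are a closed connected oriented surface $\Sigma$ and such a local system $E$ on $\Sigma$ with
\[ H^0(\Sigma;E)=H^2(\Sigma;E)=0,\qquad c:=\sign(\Sigma;E)\ne0. \]
\end{prop}

\begin{proof}
Let $R\in\SL_2(\RR)$ be the rotation through $2\pi/3$, and let $P$ be a sphere with three holes. As $R^3=1$, there is a local system on $P$ with monodromy in $\{1,R,R^2\}$ whose monodromy around each oriented boundary circle is $R$. The group $\SL_2(\RR)$ is perfect, so $R^{-1}$ is a product of commutators. Hence there is a local system on a compact connected oriented surface $Q$, with one boundary circle, whose boundary monodromy is $R^{-1}$. Attach three copies of $Q$ to $P$ to obtain $\Sigma$ and $E$.

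Since $R-1$ is invertible, $H^0(\Sigma;E)=0$, and then $H^2(\Sigma;E)=0$ by duality. For the same reason $H^*(\partial P;E)=0$. Therefore
\[ H^*(\Sigma;E)\cong H^*(\Sigma,\partial P;E)\cong H^*(P,\partial P;E)\oplus H^*(Q,\partial Q;E)^{\oplus3}. \]
In degree $1$ this is an orthogonal decomposition of a nondegenerate form, so
\[ c=\sign(P;E)+3\sign(Q;E). \]
The summand $H^*(P,\partial P;E)$ is concentrated in degree $1$. It has dimension $2$, because $\chi(P,\partial P)=-1$. The rotation $R$ commutes with the monodromy on $P$, so it acts on this plane as an isometry with $1+R+R^2=0$. For $v\ne0$ the vectors $v,Rv$ form a basis, and their Gram matrix is a multiple of
\[ \begin{pmatrix}2&-1\\-1&2\end{pmatrix}. \]
The form is nondegenerate, so it is definite. Thus $c\equiv\pm2\pmod3$.
\end{proof}

\begin{rem}
The existence of such a pair $(\Sigma,E)$ is well known \cite{Lusztig,Meyer}, and it can also be extracted from the cocycle calculations in \cite{MeyerII}. The argument above is related to the denominator $3$ in Meyer's function on $\SL_2(\ZZ)$. Pairs of pants with elliptic boundary monodromy are used to realize signatures in \cite{KPW}.
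\end{rem}

From now on $\Sigma$, $E$ and $c$ are fixed. The external tensor product of local systems is denoted by $\boxtimes$.

\begin{lem}\label{lem-product}
For a cut manifold $(U,t,V)$ of dimension $2d+1$,
\[ \sign(\Sigma\times U,\,t\circ\pr_2,\,E\boxtimes V)=(-1)^d\,c\,\sign(U,t,V). \]
\end{lem}

\begin{proof}
By the K\"unneth theorem, $H^{d+1}(\Sigma\times U;E\boxtimes V)=H^1(\Sigma;E)\otimes H^d(U;V)$. The form on the left is $(-1)^d$ times the tensor product of the two forms on the right.
\end{proof}

\section{The signature of a map to a sphere}

Write $W^+$ for the one-point compactification of a manifold $W$, based at infinity, and $S^k=(\RR^k)^+$. A based map $g\colon W^+\to S^k$ has suspensions
\[ \id_{\RR^j}\times g\colon(\RR^j\times W)^+\longrightarrow S^{j+k}. \]
Choose an orientation preserving open embedding $e\colon\Sigma\times\RR\to\RR^3$, and let $\Sigma^m$ be the product of $m$ copies of $\Sigma$. Define open embeddings $e_m\colon\Sigma^m\times\RR\to\RR^{2m+1}$ by letting $e_0$ be the identity and $e_{m+1}$ the composite
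\begin{equation}\label{eq-embed}
\Sigma\times\Sigma^m\times\RR\xrightarrow{\ \id\times e_m\ }\Sigma\times\RR\times\RR^{2m}\xrightarrow{\ e\times\id\ }\RR^3\times\RR^{2m}.
\end{equation}
The local system $E_m=E\boxtimes\dots\boxtimes E$ on $\Sigma^m$ has a nondegenerate $(-1)^m$-symmetric pairing. For $m=0$ it is $\RR$.

\begin{defn}\label{defn-s}
Let $W$ be an oriented manifold of dimension $4i+2m+1$ and let $f\colon W^+\to S^{2m+1}$ be a based map. Let $U_f\subset W$ be the preimage under $f$ of the image of $e_m$, and write
\[ e_m^{-1}\circ f=(q,t)\colon U_f\longrightarrow\Sigma^m\times\RR. \]
This map is proper, so $(U_f,t,q^*E_m)$ is a cut manifold, with $d=2i+m$. We put
\[ s(f)=\sign(U_f,t,q^*E_m). \]
\end{defn}

\begin{lem}\label{lem-homotopy}
The integer $s(f)$ depends only on the based homotopy class of $f$.
\end{lem}

\begin{proof}
Since $W^+$ is compact, it suffices to show that $s(f')=s(f)$ for all $f'$ uniformly close to $f$. Let $(q',t')=e_m^{-1}\circ f'$ and $N=\{|t|<1\}\subset U_f$. The set $f(N)$ lies in the compact subset $e_m(\Sigma^m\times[-1,1])$ of the open image of $e_m$. So for $f'$ close enough to $f$:
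\begin{itemize}
\item $N\subset U_{f'}$, and $|t'-t|<1/2$ on $N$;
\item $q'|N$ is homotopic to $q|N$, as close maps to $\Sigma^m$ are homotopic;
\item the zero set $f'^{-1}(e_m(\Sigma^m\times0))$ of $t'$ is contained in $N$.
\end{itemize}
By proposition~\ref{prop-local}, both $s(f)$ and $s(f')$ can be computed in $N$. There the two local systems are isomorphic, with their pairings. The two classes $\theta$ agree, because $t$ and $t'$ have the same sign outside the compact set $\{|t|\le1/2\}$.
\end{proof}

\begin{lem}\label{lem-stable}
Let $W$ be an oriented manifold of dimension $4i+2m$ and let $g\colon W^+\to S^{2m}$ be a based map. Then
\[ s(\id_{\RR^3}\times g)=(-1)^m\,c\;s(\id_\RR\times g). \]
\end{lem}

\begin{proof}
Put $f=\id_\RR\times g$, with $(q,t)$ as in definition~\ref{defn-s}. By \eqref{eq-embed}, the orientation preserving open embedding
\[ e\times\id_W\colon\Sigma\times\RR\times W\longrightarrow\RR^3\times W \]
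maps $\Sigma\times U_f$ onto $U_{\id_{\RR^3}\times g}$. Under this identification the map to $\Sigma^{m+1}\times\RR$ becomes $\id_\Sigma\times(q,t)$. Now apply lemma~\ref{lem-product}.
\end{proof}

Define nonzero integers $c_m$ by $c_0=1$ and $c_{m+1}=(-1)^m c\,c_m$. The stable cohomotopy groups of $W$ with compact supports are
\[ \pi^k(W)=\varinjlim_j\,\big[(\RR^j\times W)^+,S^{j+k}\big]. \]

\begin{defn}
Let $W$ be an oriented $n$-manifold and $\alpha\in\pi^{n-4i}(W)$. Represent $\alpha$ by a map $g\colon(\RR^j\times W)^+\to S^{2m}$, where $j+n-4i=2m$. The \emph{signature} of $\alpha$ is
\[ \sigma_W(\alpha)=s(\id_\RR\times g)/c_m\ \in\QQ. \]
It is well defined by lemmas~\ref{lem-homotopy} and~\ref{lem-stable}.
\end{defn}

\begin{prop}\label{prop-sigma}
The map $\sigma_W\colon\pi^{n-4i}(W)\to\QQ$ is a homomorphism, and it changes sign when the orientation of $W$ is reversed. Moreover:
\begin{itemize}
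\item[(i)] For an orientation preserving open embedding $W'\to W$, the homomorphism $\pi^k(W')\to\pi^k(W)$ induced by the collapse $W^+\to W'^+$ preserves signatures.
\item[(ii)] The suspension isomorphism $\pi^k(W)\cong\pi^{k+1}(\RR\times W)$ preserves signatures.
\item[(iii)] If $F$ is a closed oriented $4i$-manifold, then the unit $1\in\pi^0(F)$ has $\sigma_F(1)=\sign(F)$.
\end{itemize}
\end{prop}

\begin{proof}
A sum is represented by placing representatives of the summands in two disjoint open half-spaces of $\RR^j$. The associated cut manifold is then the disjoint union of those of the summands, which gives additivity. Reversing the orientation changes the sign of the form. In (i) and (ii) we can choose representatives which give the same cut manifold on both sides. For (iii), take $j=m=0$ and use example~\ref{expl-closed}.
\end{proof}

\section{The dual of the signature}\label{sec-dual}

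Pulling back the generator of the top cohomology of a sphere and desuspending gives a homomorphism
\[ h\colon\pi^k(W)\longrightarrow H^k_c(W;\QQ). \]
It commutes with the operations in (i) and (ii) above, and $h(1)=1$. It becomes an isomorphism on tensoring with $\QQ$. This follows from Serre's theorem, because the compact metrizable space $W^+$ is an inverse limit of finite based polyhedra, and both stable cohomotopy and \v Cech cohomology turn such limits into direct limits.

\begin{defn}\label{defn-ell}
For an oriented $n$-manifold $W$, let $\ell_i(W)\in H^{4i}(W;\QQ)$ be the class characterized by
\[ \int_W h(\alpha)\,\ell_i(W)=\sigma_W(\alpha)\qquad\text{for all }\alpha\in\pi^{n-4i}(W). \]
It exists and is unique by Poincar\'e duality.
\end{defn}

Both sides of this equation change sign with the orientation. Together with proposition~\ref{prop-sigma}(i), applied to the components of $W$, this shows that $\ell_i(W)$ does not depend on the orientation. For an arbitrary manifold $W$, the class $\ell_i(\widetilde W)$ of the orientation double cover is therefore invariant under the covering involution. It is the pullback of a unique rational class on $W$, and we call that class $\ell_i(W)$. For orientable $W$ the two definitions agree.

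\begin{prop}\label{prop-ell}
The classes $\ell_i$ have the following properties.
\begin{itemize}
\item[(i)] For an open embedding $\iota\colon W'\to W$, we have $\iota^*\ell_i(W)=\ell_i(W')$.
\item[(ii)] $\ell_i(\RR\times W)=\pr_2^*\,\ell_i(W)$.
\item[(iii)] For a closed oriented $4i$-manifold $F$, we have $\int_F\ell_i(F)=\sign(F)$.
\item[(iv)] If $W$ is smooth, then $\ell_i(W)=L_i(TW)$.
\end{itemize}
\end{prop}

\begin{proof}
Passing to orientation covers, we may assume that everything is oriented. Then (i)--(iii) are dual to the corresponding parts of proposition~\ref{prop-sigma}.

For (iv), let $\alpha\in\pi^{n-4i}(W)$. By the Pontryagin--Thom construction there are a closed oriented smooth $4i$-manifold $F$ and an orientation preserving smooth open embedding
\[ \RR^r\times F\longrightarrow\RR^j\times W \]
such that $\alpha$ is represented by the collapse map followed by the projection to $S^r$. In other words, the embedding takes the $r$-fold suspension of $1\in\pi^0(F)$ to the $j$-fold suspension of $\alpha$. Proposition~\ref{prop-sigma} and Hirzebruch's theorem now give
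\[ \sigma_W(\alpha)=\sign(F)=\int_F L_i(TF)=\int_W h(\alpha)\,L_i(TW). \]
So $L_i(TW)$ satisfies the equation which characterizes $\ell_i(W)$.
\end{proof}

Parts (i) and (iv) already show that a homeomorphism of smooth manifolds preserves the classes $L_i$, and hence the rational Pontryagin classes.

\section{Euclidean bundles}

We call an open subset $O$ of some $\RR^r$ a \emph{domain}. If $\xi$ is a euclidean bundle on a domain, then $|\xi|$ is a manifold, and the projection $|\xi|\to O$ induces an isomorphism in cohomology.

\begin{defn}
For such a bundle, $\Lambda_i(\xi)\in H^{4i}(O;\QQ)$ is the class which pulls back to $\ell_i(|\xi|)$.
\end{defn}

\begin{lem}\label{lem-natural}
For a continuous map of domains $g\colon O'\to O$, we have $\Lambda_i(g^*\xi)=g^*\Lambda_i(\xi)$.
\end{lem}

\begin{proof}
Let $O\subset\RR^r$ and $O'\subset\RR^{r'}$, and let $D\cong\RR^r$ be the open unit ball in $\RR^r$. Choose a continuous function $\varepsilon>0$ on $O'$ so small that
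\[ G(v,x)=g(x)+\varepsilon(x)v \]
defines a map $G\colon D\times O'\to O$. Then $(v,x)\mapsto(x,G(v,x))$ is an open embedding of $D\times O'$ in $\RR^{r'}\times O$. It is covered by an open embedding
\[ |G^*\xi|\longrightarrow\RR^{r'}\times|\xi|. \]
Parts (i) and (ii) of proposition~\ref{prop-ell} give $\Lambda_i(G^*\xi)=G^*\Lambda_i(\xi)$. On the other hand $G$ is homotopic to $g\circ\pr_2$, so $|G^*\xi|$ is homeomorphic to $D\times|g^*\xi|$ over $D\times O'$. The same two properties give $\Lambda_i(G^*\xi)=\pr_2^*\Lambda_i(g^*\xi)$. Now restrict to $v=0$.
\end{proof}

Every finite complex is homotopy equivalent to a domain, so lemma~\ref{lem-natural} makes $\Lambda_i$ a characteristic class for bundles on finite complexes. The rational cohomology of a CW complex is the inverse limit of that of its finite subcomplexes, and any space has a CW approximation. Consequently, for a euclidean bundle $\xi$ on any space $Y$, there is a unique singular cohomology class $\Lambda_i(\xi)\in H^{4i}(Y;\QQ)$ such that
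\begin{equation}\label{eq-extend}
g^*\Lambda_i(\xi)=\Lambda_i(g^*\xi)\qquad\text{for all domains $O$ and maps } g\colon O\to Y.
\end{equation}

The tangent bundle $TM$ of a topological manifold $M$ is understood in the sense of Kister \cite{Kister}. Its total space is an open neighborhood of the diagonal in $M\times M$ on which the first projection is a euclidean bundle.

\begin{thm}\label{thm-main}
The classes $\Lambda_i(\xi)\in H^{4i}(Y;\QQ)$, defined for all euclidean bundles $\xi$ on all spaces $Y$, have the following properties.
\begin{itemize}
\item[(i)] They are natural under pullback, and $\Lambda_i(\xi\times\RR)=\Lambda_i(\xi)$.
\item[(ii)] If $\xi$ is a vector bundle, then $\Lambda_i(\xi)=L_i(\xi)$.
\item[(iii)] For every topological manifold $M$ we have $\Lambda_i(TM)=\ell_i(M)$. In particular, if $M$ is closed, oriented and of dimension $4i$, then
\[ \langle\Lambda_i(TM),[M]\rangle=\sign(M). \]
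\end{itemize}
\end{thm}

\begin{proof}
Naturality follows from the uniqueness in \eqref{eq-extend}. For the same reason it is enough to prove stability and (ii) over a domain. There, stability is proposition~\ref{prop-ell}(ii). A vector bundle $\xi$ on a domain can be given a smooth structure. The tangent bundle of $|\xi|$ is then the sum of the pullback of $\xi$ and a trivial bundle, so (ii) follows from proposition~\ref{prop-ell}(iv).

For (iii), embed $M$ in a domain $O\subset\RR^r$ with a retraction $\rho\colon O\to M$. Then
\[ |\rho^*TM|=\{(y,x)\in O\times M \mid (\rho(y),x)\in|TM|\} \]
is an open subset of $\RR^r\times M$. By proposition~\ref{prop-ell}(i) and (ii),
\[ \pr_1^*\,\Lambda_i(\rho^*TM)=\ell_i(|\rho^*TM|)=\pr_2^*\,\ell_i(M). \]
Pulling back along $x\mapsto(x,x)$ gives $\Lambda_i(TM)=\ell_i(M)$. The signature formula is now proposition~\ref{prop-ell}(iii).
\end{proof}

\begin{cor}\label{cor-main}
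Euclidean bundles have natural and stable classes $p_i\in H^{4i}(-;\QQ)$ which, on vector bundles, are the rational Pontryagin classes. The homomorphism $H^*(B\TOP;\QQ)\to H^*(B\Or;\QQ)$ is surjective. Every homeomorphism of smooth manifolds, with or without boundary, preserves the rational Pontryagin classes of the tangent bundles.
\end{cor}

\begin{proof}
The equations $\Lambda_i=L_i(p_1,\dots,p_i)$ for $i\ge1$ can be solved recursively for the $p_i$. By stability the resulting classes define elements of
\[ H^{4i}(B\TOP;\QQ)=\varprojlim_n H^{4i}(B\TOP(n);\QQ). \]
By theorem~\ref{thm-main}(ii) these restrict to the polynomial generators of $H^*(B\Or;\QQ)$. For manifolds without boundary, the last statement follows from proposition~\ref{prop-ell}(i) and (iv). If there is a boundary, restrict to the interior, whose inclusion is a homotopy equivalence.
\end{proof}

\end{document}
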